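\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}

\title{A short proof of the inequality of Noether type\\
for Gorenstein minimal $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Y.~Hu's sharp inequality
\[
K_X^3\ge \frac43\chi(\omega_X)-2
\]
for Gorenstein minimal $3$-folds of general type. The Noether inequality
$K_X^3\ge\frac43p_g(X)-\frac{10}{3}$ for these $3$-folds is not assumed; it
follows from the same argument.
\end{abstract}

\section{Introduction}
All varieties in this note are complex and projective.

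A minimal surface $S$ of general type satisfies Noether's inequalities
$K_S^2\ge 2p_g(S)-4$ and $K_S^2\ge2\chi(\cO_S)-6$. For minimal $3$-folds of
general type, the counterpart of the first one is
\begin{equation}\label{eq:pg}
K_X^3\ge\frac43p_g(X)-\frac{10}{3}.
\end{equation}
It was obtained in several stages.
\begin{itemize}
\item Kobayashi \cite{Kob} found in 1992 infinitely many smooth canonically
polarized $3$-folds with
$K_X^3=\frac43p_g(X)-\frac{10}3=\frac43\chi(\omega_X)-2$.
\item M.~Chen \cite{Ch1,Ch2} settled the smooth canonically polarized case in
2004, and Catanese, M.~Chen and D.-Q.~Zhang \cite{CCZ} the smooth minimal case
in 2006.
\item J.~A.~Chen and M.~Chen \cite{CC} settled the Gorenstein case in 2015.
\item The Gorenstein hypothesis was removed in work of J.~A.~Chen, M.~Chen and
Jiang \cite{CCJ}, completed by M.~Chen, Hu and Jiang \cite{CHJ}.
\end{itemize}

By a \emph{Gorenstein minimal $3$-fold of general type} we mean a $3$-fold $X$
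with $\mathbb Q$-factorial terminal singularities whose canonical divisor is
Cartier, nef and big. M.~Chen \cite[3.9]{Ch2} asked for a counterpart of the
second inequality in this class. After partial results of Shin (see
\cite[\S1]{Hu}) and of M.~Chen and Hacon \cite{CH}, Hu gave the following
answer, which is sharp by Kobayashi's examples.

\begin{thm}[Hu \cite{Hu}]\label{thm:main}
Every Gorenstein minimal $3$-fold $X$ of general type satisfies
\[
K_X^3\ge\frac43\chi(\omega_X)-2.
\]
\end{thm}

The proof in \cite{Hu} starts from \eqref{eq:pg}. It thereby depends on the
explicit resolution of terminal singularities in \cite{CC}, on the estimates of
\cite{Ch1}, and on the analysis in \cite{CCZ} of singular canonical curves on
surfaces with $K^2=1$ and $p_g=2$. One can now also deduce the theorem from
\cite{CCJ,CHJ} and the inequality of Hu and T.~Zhang \cite{HZ} for irregular
$3$-folds. That route uses extension theorems, and again a separate study of
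fibrations in such surfaces.

The proof below uses none of these results. It rests on one computation with a
linear system composed with a pencil (Lemma~\ref{lem:pencil}), applied either on
$X$ or on a moving canonical surface. The computation singles out a fixed
component $G$, and the required bound says that a genus is nonnegative: the
sectional genus of the surface $G$ in the first case, and the genus of the curve
$G$ in the second.

\begin{rem}
Several ideas are borrowed. The computation with the curve $G$ goes back to
\cite[Theorem~4.3]{Ch1} and is used in \cite{CC,Hu,CCJ,HZ}. Adjunction on a
moving canonical surface, in the form \eqref{eq:theta}, appears in
\cite[\S5.1]{CHJ}. The use of Clifford's theorem on the base of a pencil follows
\cite{Hu}, as does the final passage to \'etale covers, which is classical for
surfaces \cite{Bom}. The first inequality of Lemma~\ref{lem:compare} is a variant
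of \cite[Proposition~2.1]{CH}, proved here by a classical argument with
$1$-forms. What appears to be new is the use of the sectional genus of a fixed
component of $|K_X|$. It removes all discussion of the type of the fibres, and
lets one lemma serve for both kinds of canonical image and for every value of
the irregularity.
\end{rem}

\section{Notation and set-up}
From now on $X$ is a Gorenstein minimal $3$-fold of general type. We write
$p_g=h^0(\omega_X)$, $q=h^1(\cO_X)$ and $\chi=\chi(\omega_X)$. Linear and
numerical equivalence are denoted by $\sim$ and $\equiv$. Besides textbook
theorems, we use the following general facts.
\begin{enumerate}[\upshape (F1)]
\item $X$ has rational singularities \cite[Theorem~5.22]{KM} and is locally
factorial \cite[Lemma~5.1]{Kaw}, and $K_X$ is semiample
\cite[Theorem~3.3]{KM}. In particular, intersection numbers of divisors on $X$
are integers.
\item If $a\colon X\to B$ is a surjective morphism with connected fibres onto a
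smooth curve, then $K_X-a^*K_B$ is nef \cite[Theorem~1.4]{Ohno}.
\item A terminal $3$-fold admits a small projective birational morphism from a
$\mathbb Q$-factorial terminal $3$-fold \cite[Corollary~4.5]{Kaw}.
\end{enumerate}
We also use that a big divisor stays big on a general member of a family of
subvarieties sweeping out a dense subset. This follows by writing a multiple of
it as an ample divisor plus an effective one.

Since the singularities are rational, the Albanese map of $X$ is a morphism, and
Serre duality gives
\begin{equation}\label{eq:chi}
\chi=p_g-h^2(\cO_X)+q-1.
\end{equation}

\begin{defin}\label{def:b}
If $q\ge2$ and the Albanese image of $X$ is a curve, put $b=q$ and let
$a\colon X\to B$ be the Stein factorization of the Albanese map; the curve $B$
is smooth of genus $b$. In all other cases put $b=0$.
\end{defin}

The next two lemmas are standard. We include their proofs.

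\begin{lem}\label{lem:adj}
Let $D\subset X$ be a prime divisor, $S$ the minimal resolution of its
normalization, and $\rho\colon S\to X$ the natural morphism. Then
$\rho^*(K_X+D)\sim K_S+\Delta$ with $\Delta\ge0$.
\end{lem}
\begin{proof}
The divisor $D$ is Cartier, so $\omega_D=\cO_D(K_X+D)$. The pull-back of
$\omega_D$ to the normalization $D'$ is $\cO_{D'}(K_{D'}+\Delta')$, where
$\Delta'\ge0$ is the conductor. Let $\mu\colon S\to D'$ be the minimal
resolution, and write $\mu^*(K_{D'}+\Delta')=K_S+\Delta$ with
$\mu_*\Delta=\Delta'$. As $K_S$ is $\mu$-nef, so is $-\Delta$. Hence
$\Delta\ge0$ by the negativity lemma \cite[Lemma~3.39]{KM}.
\end{proof}

Part (a) below is a case of the nonnegativity of the sectional genus
(cf.~\cite{Fuj}).

\begin{lem}\label{lem:surface}
Let $L$ be a semiample divisor on a smooth surface $S$.
\begin{enumerate}[\upshape (a)]
\item If $L\cdot C=1$ for some divisor $C$, then $(K_S+L)\cdot L\ge-2$.
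\item If $S$ is of general type and $|L|$ maps $S$ onto a surface, then
$L^2\ge2h^0(L)-4$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose $L^2>0$. If $p_g(S)>0$, then $K_S\cdot L\ge0$ and we are done.
Otherwise $\chi(\cO_S)\le1$, and Kawamata--Viehweg vanishing gives
\[
0\le h^0(K_S+L)=\chi(\cO_S)+\tfrac12(K_S+L)\cdot L\le1+\tfrac12(K_S+L)\cdot L.
\]
Suppose $L^2=0$. Since $L\not\equiv0$, a multiple of $L$ defines a fibration
over a curve, and $L\equiv kR$ with $R$ a smooth connected fibre and $k>0$.
From $k(R\cdot C)=1$ we get $k\le1$. Thus $(K_S+L)\cdot L=k(2g(R)-2)\ge-2$.

(b) After blowing up $S$, the movable part of $|L|$ is free, and its general
member $R$ is smooth and irreducible. Since $K_S\cdot R\ge0$, we have
$0\le R^2\le2g(R)-2$. Clifford's inequality holds in this range of degrees, so
$L^2\ge R^2\ge2h^0(\cO_R(R))-2\ge2h^0(L)-4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
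We bound $\chi$ by $p_g+b$, and then bound $p_g+b$ in terms of $K_X^3$.

\begin{lem}\label{lem:compare}
We have $\chi\le p_g+b$ and $K_X^3\ge6(b-1)$.
\end{lem}
\begin{proof}
If $q\le1$ or $b=q$, the first inequality follows from \eqref{eq:chi}.
Otherwise the Albanese image has dimension at least $2$, and it suffices to
show that $h^2(\cO_X)\ge q-1$. Let $Y$ be a resolution of $X$, so that
$h^i(\cO_X)=h^0(\Omega_Y^i)$. Fix $0\ne\alpha\in H^0(\Omega^1_Y)$ and write
$H^0(\Omega_Y^1)=U\oplus U'$, where $U=\{\beta:\alpha\wedge\beta=0\}$. Both
summands are nonzero. Every element of $U$ is a rational function times
$\alpha$, so $\beta\wedge\beta'\ne0$ for all nonzero $\beta\in U$ and
$\beta'\in U'$. The projectivized kernel of $U\otimes U'\to H^0(\Omega_Y^2)$
therefore misses the Segre variety, whose dimension is $q-2$. So this linear
map has rank at least $q-1$.

The second inequality is trivial if $b=0$. If $b\ge2$, let $\Phi$ be a general
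fibre of $a$. Then $K_X^2\cdot\Phi\ge1$, and (F2) gives
$0\le(K_X-a^*K_B)^3=K_X^3-6(b-1)K_X^2\cdot\Phi$.
\end{proof}

\begin{lem}\label{lem:pencil}
Let $W$ be a locally factorial variety of dimension $d\in\{2,3\}$, and $L$ a nef
and big divisor on $W$ such that $|L|$ is composed with a pencil. Assume that
$h:=h^0(L)\ge3$ and $L^d<2h-2$. If $b\ge2$, assume also that there is a
surjective morphism $a_W\colon W\to B$ with $L-a_W^*K_B$ nef.

Let $F$ be a general member of the associated pencil of prime divisors. Then
there is a prime divisor $G$ such that
\begin{gather}
L^{d-1}\cdot F=1,\qquad L^{d-2}\cdot F^2=0,\qquad L^{d-2}\cdot F\cdot G=1,
\label{eq:numbers}\\
3L^d\ge4(h+b-1)+L^{d-2}\cdot G\cdot(2L+G).\label{eq:key}
\end{gather}
\end{lem}
\begin{proof}
Resolve the map given by $|L|$ and take its Stein factorization. This gives a
fibration over a smooth curve $T$, whose general fibre maps onto $F$, and a
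divisor $A$ on $T$ with $h^0(A)=h$. Put $n=\deg A$. Then
\[
L\equiv nF+Z,\qquad n\ge h-1\ge2,
\]
where $Z\ge0$ is the fixed part of $|L|$. Since $L$ is nef,
$L^{d-2}\cdot D\cdot D'\ge0$ for effective divisors $D,D'$ without common
components. Since $F$ moves, $L^{d-2}\cdot F\cdot D\ge0$ for every effective
divisor $D$.

As $L|_F$ is big, $L^{d-1}\cdot F$ is a positive integer. The inequalities
\[
n(L^{d-1}\cdot F)\le L^d<2h-2\le2n
\]
force $L^{d-1}\cdot F=1$ and $n<2h-2$. By Clifford's theorem $A$ is nonspecial,
so $n=h+g(T)-1$.

We claim that $g(T)\ge b$. We may suppose $b\ge2$. For a general fibre $\Phi$
of $a_W$,
\[
0\le L^{d-2}\cdot F\cdot(L-a_W^*K_B)=1-(2b-2)\,L^{d-2}\cdot F\cdot\Phi,
\]
so $L^{d-2}\cdot F\cdot\Phi=0$. This number would be positive if $F$ dominated
$B$, because $L|_F$ is big. Hence $a_W$ contracts $F$ to a point, and $T$
dominates $B$. This proves the claim, and therefore $n\ge h+b-1$.

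Next, $1=L^{d-1}\cdot F=n\,L^{d-2}\cdot F^2+L^{d-2}\cdot F\cdot Z$. As $n\ge2$,
we get $L^{d-2}\cdot F^2=0$ and $L^{d-2}\cdot F\cdot Z=1$. So $Z=G+V$, where $G$
is a prime divisor with $L^{d-2}\cdot F\cdot G=1$, and $V\ge0$ does not contain
$G$. Intersecting $L\equiv nF+G+V$ with $L^{d-1}$ and with $L^{d-2}\cdot G$
yields
\[
L^d\ge n+L^{d-1}\cdot G,\qquad L^{d-1}\cdot G\ge n+L^{d-2}\cdot G^2.
\]
Three times the first inequality plus the second gives
$3L^d\ge4n+L^{d-2}\cdot G\cdot(2L+G)$, and \eqref{eq:key} follows.
\end{proof}

\begin{prop}\label{prop:main}
Either $K_X^3\ge2p_g-6$, or $K_X^3\ge\frac43(p_g+b)-\frac{10}3$.
\end{prop}
\begin{proof}
Assume $K_X^3<2p_g-6$; in particular $p_g\ge4$. In each of the two cases below
we apply Lemma~\ref{lem:pencil} and show that the last term of \eqref{eq:key}
is at least $-2$.

\medskip
\textbf{Case 1.} $|K_X|$ is composed with a pencil.

By (F2), Lemma~\ref{lem:pencil} applies to $(X,K_X)$ and gives surfaces $F$ and
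$G$. Take $\rho\colon S\to X$ and $\Delta$ from Lemma~\ref{lem:adj} with $D=G$,
and put $L=\rho^*K_X$. Then $L$ is semiample and
$L\cdot\rho^*F=K_X\cdot F\cdot G=1$. By Lemma~\ref{lem:surface}(a),
\[
K_X\cdot G\cdot(2K_X+G)=L\cdot(K_S+\Delta+L)\ge L\cdot(K_S+L)\ge-2.
\]
So \eqref{eq:key} gives $3K_X^3\ge4(p_g+b)-6$, which is more than we need.

\medskip
\textbf{Case 2.} $|K_X|$ is not composed with a pencil.

Write $K_X\sim M+N$, where $N$ is the fixed part and $M$ is a general member of
the movable part. By Bertini's theorem $M$ is a prime divisor. Take
$\rho\colon S\to X$ and $\Delta$ from Lemma~\ref{lem:adj} with $D=M$, and put
$L=\rho^*K_X$. As $M$ is not a component of $N$,
\begin{equation}\label{eq:theta}
2L\sim K_S+\Theta,\qquad\text{where }\Theta=\Delta+\rho^*N\ge0.
\end{equation}
The divisor $L$ is semiample and big. The surface $S$ is of general type: on a
resolution $Y$ of $X$ on which the movable part is free, the strict transform
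$M_Y$ of $M$ is smooth, and $K_{M_Y}=(K_Y+M_Y)|_{M_Y}$ is big.

The kernel of $H^0(X,K_X)\to H^0(S,L)$ is $H^0(X,N)$, which has dimension one.
Hence
\[
h:=h^0(L)\ge p_g-1\ge3,\qquad L^2=K_X^2\cdot M\le K_X^3<2h-4.
\]
By Lemma~\ref{lem:surface}(b), $|L|$ is composed with a pencil. If $b\ge2$, then
$a\circ\rho$ is surjective. Indeed, any two general members of $|M|$ meet, since
the canonical image has dimension at least $2$; so $a$ would be constant if it
contracted them to points. Moreover $L-(a\circ\rho)^*K_B$ is nef by (F2).

Thus Lemma~\ref{lem:pencil} applies to $(S,L)$ and gives irreducible curves $F$
and $G$ with $F^2=0$ and $L\cdot F=G\cdot F=1$. The curve $F$ moves on a surface
of general type, so $K_S\cdot F=2p_a(F)-2\ge2$. By \eqref{eq:theta},
$\Theta\cdot F\le0$. Since $F$ is nef and $G\cdot F=1$, the curve $G$ is not a
component of $\Theta$. Therefore
\[
G\cdot(2L+G)=G\cdot(K_S+G)+G\cdot\Theta\ge2p_a(G)-2\ge-2.
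\]
Now \eqref{eq:key} gives $3K_X^3\ge3L^2\ge4(h+b-1)-2\ge4(p_g+b)-10$.
\end{proof}

\begin{rem}
Proposition~\ref{prop:main} implies the inequality \eqref{eq:pg} of \cite{CC}.
Indeed, \eqref{eq:pg} follows from $K_X^3\ge1$ when $p_g\le3$, and
$2p_g-6\ge\frac43p_g-\frac{10}3$ when $p_g\ge4$.
\end{rem}

The regular case of the theorem is now immediate.

\begin{lem}\label{lem:regular}
If $q=0$, then $K_X^3\ge\frac43\chi-2$.
\end{lem}
\begin{proof}
Since $K_X^3\ge1$, we may assume $\chi\ge3$. By \eqref{eq:chi}, $p_g\ge\chi+1$.
Proposition~\ref{prop:main} then gives
$K_X^3\ge\min\{2\chi-4,\ \frac43\chi-2\}=\frac43\chi-2$.
\end{proof}

In the irregular case we recover the stronger bound of \cite{Hu}.

\begin{prop}\label{prop:irregular}
If $q>0$, then $K_X^3\ge\frac43\chi$.
\end{prop}
\begin{proof}
If $K_X^3\ge2p_g-6$, then Lemma~\ref{lem:compare} gives
$p_g+b\le(\frac12K_X^3+3)+(\frac16K_X^3+1)$. Otherwise
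$p_g+b\le\frac34K_X^3+\frac52$ by Proposition~\ref{prop:main}. Since
$\chi\le p_g+b$, every Gorenstein minimal $3$-fold of general type satisfies
\begin{equation}\label{eq:weak}
\chi\le\tfrac34K_X^3+4.
\end{equation}

As $q>0$, the group $\mathrm{Pic}^0(X)$ has an element of any given order
$m\ge1$. It defines a connected \'etale cover $X_m\to X$ of degree $m$, with
$K_{X_m}^3=mK_X^3$ and $\chi(\omega_{X_m})=m\chi$. The $3$-fold $X_m$ is
terminal, and $K_{X_m}$ is Cartier, nef and big. A small
$\mathbb Q$-factorialization of $X_m$, as in (F3), is a Gorenstein minimal
$3$-fold of general type. It has the same two invariants, because the morphism
is crepant and the singularities are rational. Applying \eqref{eq:weak} to it,
we obtain $\chi\le\frac34K_X^3+\frac4m$ for every $m$, and hence
$\chi\le\frac34K_X^3$.
\end{proof}

Lemma~\ref{lem:regular} and Proposition~\ref{prop:irregular} together prove
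Theorem~\ref{thm:main}.

\end{document}
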